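\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\diag}{\operatorname{diag}}

\title{\bf Fredholm domains of interpolated operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Fredholm domain of an operator $T$ on a Banach couple is the set of pairs $(s,\lambda)$ such that $T-\lambda$ is Fredholm on the interpolation space with parameter $s$. We determine all sets that occur as Fredholm domains. The answer is the same for the real and the complex method: apart from elementary restrictions, a set occurs if and only if the domain in $\C^2$ obtained by rotating it is pseudoconvex. For interpolation scales we also determine all possible nullity and deficiency functions, and we realize each possibility on Hilbert spaces and on the spaces $L^p$. In particular, we characterize the bounded families of sets that are the $L^p$-spectra of one operator. Finally, we prove that the complex Fredholm domain of an operator is a Runge subdomain of its real Fredholm domain, and that every Runge pair can be approximated by pairs of this kind.
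\end{abstract}

\section{Introduction}

An operator that is invertible on both spaces of a Banach couple may acquire a kernel, or lose closedness of its range, on the spaces between them. This phenomenon is behind the exceptional exponents of elliptic boundary problems and behind the problem of Lions and Magenes \cite{LM} on interpolation of subspaces.

Asekritova, Kruglyak and Masty{\l}o \cite{AKM1} studied it for the real method. For an operator that is invertible on the endpoint spaces, they decided when it is Fredholm on $(X_0,X_1)_{\theta,q}$, $q<\infty$, in terms of dilation indices of its kernel in $X_0+X_1$. They noted that no general theory describes how the Fredholm property depends on the interpolation parameters. They also proposed applications to the operators $T-\lambda$, and they left the complex method aside.

Criteria such as theirs (see also the recent paper \cite{Au}) treat one operator at a time. Here we look for the laws obeyed by all operators, for both methods, and we show that the laws we find are complete. No result on interpolation of compactness is needed.

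We fix some conventions. All spaces are complex, and $\cL(X)$ is the space of bounded operators on $X$. The \emph{nullity} of an operator is the dimension of its kernel, and its \emph{deficiency} is the codimension of its range. We use \cite{BL} for interpolation theory and \cite{Ho} for several complex variables. Pseudoconvex sets, Stein manifolds and Riemann surfaces need not be connected. Couples are assumed to have an infinite dimensional intersection.

It is convenient to treat the two methods together. A \emph{scale} is a family $(X_s)_{0<s<1}$ of infinite dimensional Banach spaces, continuously embedded in one Hausdorff topological vector space, such that
\[
[X_{s_1},X_{s_2}]_\eta=X_{(1-\eta)s_1+\eta s_2},\qquad s_1<s_2,\quad 0<\eta<1,
\]
with equivalent norms. By reiteration (\cite[Theorems 4.6.1, 4.7.2]{BL}, \cite{Cw}), the spaces $[X_0,X_1]_s$ form a scale, and so do the spaces $(X_0,X_1)_{s,q}$ for fixed $1\le q<\infty$. Another example is the \emph{$L^p$-scale} $X_s=L^{1/s}(0,\infty)$. Over a compact subinterval $[a,b]$, every scale is the complex scale of the couple $(X_a,X_b)$. Every scale also determines the spaces
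\[
X_{s,q}=(X_{s_1},X_{s_2})_{\eta,q},\qquad s=(1-\eta)s_1+\eta s_2,\quad 1\le q\le\infty,
\]
which do not depend on $s_1,s_2$. For $q<\infty$ they form the \emph{associated real scale}. If $X_s=[X_0,X_1]_s$, then $X_{s,q}=(X_0,X_1)_{s,q}$.

An \emph{operator on a scale} is a linear map $T$ of the sum of the spaces $X_s$ that is bounded on each $X_s$. Its \emph{Fredholm domain} is
\[
\Phi(T)=\{(s,\lambda)\in(0,1)\times\C:\ T-\lambda\text{ is Fredholm on }X_s\}.
\]
Let $n(s,\lambda)$ and $d(s,\lambda)$ be the nullity and deficiency of $T-\lambda$ on $X_s$. We call $(\Phi(T),n,d)$ the \emph{Fredholm picture} of $T$. We say that $T$ has \emph{bounded spectra} if its spectral radius on $X_s$ is a bounded function of $s$. This holds for every operator on a couple.

\section{Statement of the main results}

We are concerned with the following problem. \emph{Describe all Fredholm pictures of interpolated operators, and describe how the pictures of one operator for the real and the complex method are related.}

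The local theory is well developed. \v{S}ne\u{\i}berg \cite{Sn} proved that invertibility is an open condition in $s$. Stability of the Fredholm property, of the nullity and of the deficiency is studied in \cite{CS,FG,AKM2}, and compatibility of inverses in \cite{AM,KMM,AKM3}. The spectrum for the real method is contained in the spectrum for the complex method \cite{AKM3}. Albrecht and M\"uller \cite{AM} showed that these spectra can differ, and that the spectrum can be discontinuous in $s$. The main global fact is due to Ransford \cite{Ra} and S{\l}odkowski \cite{Sl2}: the ordinary spectrum on $[X_0,X_1]_{\operatorname{Re}z}$ is an analytic multifunction of $z$. We know of no earlier converse to these results.

Put $D=\{\zeta\in\C:1<|\zeta|<e\}$. For $\Phi\subset(0,1)\times\C$ let
\[
\Phi^\sharp=\{(\zeta,\lambda)\in D\times\C:(\log|\zeta|,\lambda)\in\Phi\},\qquad
\widehat\Phi=\Phi^\sharp\cup(D\times\{\infty\})\subset D\times\mathbb P^1 .
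\]
We call $\Phi$ \emph{admissible} if it satisfies the following two conditions.
\begin{itemize}
\item[(A1)] $\Phi$ is open, contains $(0,1)\times\{|\lambda|>r\}$ for some $r$, and contains no set $\{s\}\times\C$.
\item[(A2)] $\Phi^\sharp$ is pseudoconvex.
\end{itemize}

\begin{theorem}\label{T1}
Let $\Phi\subset(0,1)\times\C$ and $1\le q<\infty$. The following are equivalent.
\begin{itemize}
\item[{\rm a)}] $\Phi$ is the Fredholm domain of an operator on a Banach couple with respect to the spaces $[X_0,X_1]_s$.
\item[{\rm b)}] $\Phi$ is the Fredholm domain of an operator on a Banach couple with respect to the spaces $(X_0,X_1)_{s,q}$.
\item[{\rm c)}] $\Phi$ is admissible.
\end{itemize}
If {\rm c)} holds, one operator $T$ serves in {\rm a)} and {\rm b)}, and it can be chosen so that $T-\lambda$ is invertible at every point of $\Phi$.
\end{theorem}

The second theorem adds kernels and cokernels, and shows that no unusual spaces are needed. A triple $(\Phi,n,d)$ with $n,d\colon\Phi\to\{0,1,2,\dots\}$ is \emph{admissible} if $\Phi$ is admissible and the following holds.
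\begin{itemize}
\item[(A3)] There is $r$ such that $n=d=0$ for $|\lambda|>r$. Each $(s_0,\lambda_0)\in\Phi$ has a neighbourhood on which $n$ and $d$ do not depend on $s$, the index $n-d$ is constant, and $n$ takes for $\lambda\ne\lambda_0$ a constant value not exceeding $n(s_0,\lambda_0)$.
\end{itemize}

\begin{theorem}\label{T2}
The following conditions on a triple $(\Phi,n,d)$ are equivalent.
\begin{itemize}
\item[{\rm a)}] It is the Fredholm picture of an operator with bounded spectra on some scale.
\item[{\rm b)}] It is the Fredholm picture of such an operator on a scale of Hilbert spaces.
\item[{\rm c)}] It is the Fredholm picture of such an operator on the $L^p$-scale.
\item[{\rm d)}] It is admissible.
\end{itemize}
\end{theorem}

To compare the two methods, write $\Phi^c(T)=\Phi(T)$, and let $\Phi^r(T)$ be the Fredholm domain of $T$ on the associated real scale. The set $\Phi^r(T)$ does not depend on $q$ and contains $\Phi^c(T)$; see Corollary \ref{C1}.

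If $\Phi$ is admissible, then $\widehat\Phi$ is a Stein manifold (Lemma \ref{Lstein}). For admissible sets $\Psi\subset\Phi$, we say that $\Psi$ is \emph{Runge in} $\Phi$ if the holomorphic hull in $\widehat\Phi$ of every compact subset of $\widehat\Psi$ lies in $\widehat\Psi$. Equivalently, holomorphic functions on $\widehat\Psi$ are locally uniform limits of holomorphic functions on $\widehat\Phi$.

\begin{theorem}\label{T3}
{\rm a)} If $T$ is an operator with bounded spectra on a scale, in particular an operator on a Banach couple, then $\Phi^c(T)$ is Runge in $\Phi^r(T)$.

{\rm b)} Let $(\Phi,n,d)$ be admissible, let $\Psi$ be Runge in $\Phi$, and let $L\subset\Psi$ be compact. Then there is an operator $T$ on a scale of reflexive spaces whose picture on the associated real scale is $(\Phi,n,d)$ and for which $L\subset\Phi^c(T)\subset\Psi$.
\end{theorem}

The converse in Theorem \ref{T3} is approximate: we do not prove that $\Phi^c(T)=\Psi$ can always be achieved.

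The proofs of Theorems \ref{T2} and \ref{T3} use S{\l}odkowski's realization of analytic multifunctions by holomorphic families of operators on a fixed Hilbert space (Theorem B below). The case $n=d=0$ of the construction in Theorem \ref{T2} follows from that theorem quickly. The main additional steps are these:
\begin{itemize}
\item pseudoconvexity of the Fredholm domain (Section 4);
\item a construction that remains bounded on the endpoint spaces (Section 5);
\item a realization theorem for arbitrary holomorphic functions on $\widehat\Phi$ (Section 6);
\item the Runge property (Section 7).
\end{itemize}
Applications are given in Section 8.

\section{Some basic general results}

\subsection{Local reduction to a matrix}

We need \v{S}ne\u{\i}berg's theorem together with the compatibility of inverses; see \cite{Sn,AM,KMM,AKM3}.

\begin{thmA}
Let $A\colon(X_0,X_1)\to(Y_0,Y_1)$ be invertible from $[X_0,X_1]_{\theta_0}$ to $[Y_0,Y_1]_{\theta_0}$, where $0<\theta_0<1$. Then $A$ is invertible from $[X_0,X_1]_\theta$ to $[Y_0,Y_1]_\theta$ for all $\theta$ near $\theta_0$, and any two of these inverses agree on the intersection of their domains.
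\end{thmA}

The next lemma is the standard bordering argument. Its consequences are known, but we need the form stated here.

\begin{lemma}\label{Lloc}
Let $T$ be an operator on a scale and $(s_0,\lambda_0)\in\Phi(T)$. There are $s_1<s_0<s_2$, a disc $U$ centred at $\lambda_0$, and the following holomorphic functions on $U$: a matrix $M(\lambda)$, an operator $R(\lambda)$ on the couple $(X_{s_1},X_{s_2})$, and finite rank operators $N_1(\lambda),N_2(\lambda)$ from $X_{s_1}+X_{s_2}$ to $X_{s_1}\cap X_{s_2}$. They satisfy
\begin{equation}\label{par}
R(\lambda)(T-\lambda)=I-N_1(\lambda),\qquad (T-\lambda)R(\lambda)=I-N_2(\lambda).
\end{equation}
On every interpolation space of this couple, $T-\lambda$ is Fredholm and has the same nullity and deficiency as $M(\lambda)$.
\end{lemma}

\begin{proof}
Take $a<s_0<b$, and put $n=n(s_0,\lambda_0)$, $d=d(s_0,\lambda_0)$. Choose a bounded map $P\colon X_a+X_b\to\C^n$ that is bijective on the kernel of $T-\lambda_0$ in $X_{s_0}$. Since $X_a\cap X_b$ is dense in $X_{s_0}$, there is $Q\colon\C^d\to X_a\cap X_b$ whose range complements the range of $T-\lambda_0$. The operator
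\[
\mathcal T(\lambda)=\begin{pmatrix}T-\lambda&Q\\P&0\end{pmatrix}\colon X_s\oplus\C^d\to X_s\oplus\C^n
\]
is invertible for $(s,\lambda)=(s_0,\lambda_0)$. By Theorem A, $\mathcal T(\lambda_0)$ is an isomorphism of the couples corresponding to some $s_1<s_0<s_2$. By the Neumann series, so is $\mathcal T(\lambda)$ for $\lambda$ in a disc $U$. Write
\[
\mathcal T(\lambda)^{-1}=\begin{pmatrix}R(\lambda)&Q_1(\lambda)\\P_1(\lambda)&M(\lambda)\end{pmatrix}.
\]
Then \eqref{par} holds with $N_1=Q_1P$ and $N_2=QP_1$. On each interpolation space, $Q_1$ maps $\ker M$ bijectively onto $\ker(T-\lambda)$. A vector $y$ belongs to the range of $T-\lambda$ if and only if $P_1y$ belongs to the range of $M$, and $P_1$ is onto because $P_1Q=I$.
\end{proof}

\begin{corollary}\label{C1}
The set $\Phi(T)$ is open, and $n,d$ satisfy the local condition in {\rm(A3)}. The picture of $T$ on the associated real scale does not depend on $q<\infty$, and it extends the picture of $T$ on $(X_s)$. If $(s,\lambda)\in\Phi^r(T)$, then $T-\lambda$ is Fredholm on $X_{s,\infty}$.
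\end{corollary}

\begin{proof}
The rank of $M(\lambda)$ is constant in a punctured neighbourhood of $\lambda_0$, and is not larger at $\lambda_0$. For the other assertions, apply Lemma \ref{Lloc} to $(X_s)$ and to $(X_{s,q})$, and use reiteration.
\end{proof}

\subsection{Norms of holomorphic sections}\label{norms}

Fix a scale and numbers $0<a<b<1$. If $a<s<b$ and $|\zeta|=e^s$, let $\|\cdot\|_\zeta$ be the norm that $X_s$ has as a complex interpolation space of $(X_a,X_b)$. Let $\cF$ be the completion of the Laurent polynomials with coefficients in $X_a\cap X_b$ under the norm
\[
\|f\|_\cF=\max\Big\{\max_{|\zeta|=e^a}\|f(\zeta)\|_{X_a},\ \max_{|\zeta|=e^b}\|f(\zeta)\|_{X_b}\Big\}.
\]
By the periodic description of the complex method \cite{Cw}, we have $\|f(\zeta)\|_\zeta\le\|f\|_\cF$, and each $x\in X_s$ equals $f(\zeta)$ for some $f$ with $\|f\|_\cF\le C\|x\|_\zeta$. The constant $C$ is locally bounded in $\zeta$.

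\begin{lemma}\label{Lpsh}
Let $a\le s_1<s_2\le b$.
\begin{itemize}
\item[{\rm a)}] If $g$ is holomorphic on an open subset of $\{e^{s_1}<|\zeta|<e^{s_2}\}\times\mathbb P^1$ with values in $X_{s_1}\cap X_{s_2}$, then $\|g(\zeta,\lambda)\|_\zeta$ is continuous and plurisubharmonic.
\item[{\rm b)}] Let $S(\lambda)$ be a holomorphic family of operators on $(X_{s_1},X_{s_2})$, and let $f\in\cF$. Then $\|S(\lambda)f(\zeta)\|_\zeta$ is plurisubharmonic for $e^{s_1}<|\zeta|<e^{s_2}$. It is locally Lipschitz with constant $C\|f\|_\cF$, where $C$ does not depend on $f$.
\end{itemize}
\end{lemma}

\begin{proof}
By the isometric reiteration theorem, $\|\cdot\|_\zeta$ is also the norm obtained from the couple $(X_{s_1},X_{s_2})$. By Calder\'on's duality theorem \cite[Theorem 4.5.1]{BL},
\[
\|y\|_{e^z}=\sup_G|\langle y,G(z)\rangle|,\qquad y\in X_{s_1}\cap X_{s_2},\quad s_1<\operatorname{Re}z<s_2,
\]
where $G$ runs over a bounded family of holomorphic functions with values in $(X_{s_1}\cap X_{s_2})^*$. So the function in a) is locally the supremum of the moduli of a bounded family of holomorphic functions. This proves a). In b), if $f$ is a Laurent polynomial, these holomorphic functions are locally bounded by $C\|f\|_\cF$, and Cauchy's estimate applies. The general case follows by approximation.
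\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2} (necessity)}

The essential spectrum of an operator on an infinite dimensional space is not empty. So (A1) and (A3) follow from Corollary \ref{C1} and the boundedness of the spectra. It remains to prove the following.

\begin{proposition}\label{Ppsc}
For every operator $T$ on a scale, $\Phi(T)^\sharp$ is pseudoconvex.
\end{proposition}

\begin{proof}
An increasing union of pseudoconvex sets is pseudoconvex. We may therefore fix $a<b$ as in Section \ref{norms} and consider only the part $\Omega$ of $\Phi(T)^\sharp$ lying over $e^a<|\zeta|<e^b$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For a bounded sequence in a Banach space put
\[
\sep(x_i)=\lim_{i,\mathcal U}\lim_{j,\mathcal U}\|x_i-x_j\| .
\]
This is a seminorm that vanishes on relatively compact sequences. If $\sep(x_i)=0$, then $(x_i)$ has a convergent subsequence. We write $\sep_\zeta$ when the norm is $\|\cdot\|_\zeta$. Subtracting a suitable term $x$ of the sequence and then lifting, we obtain for every $\varepsilon>0$ functions $f_i\in\cF$ with
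\begin{equation}\label{lift}
\|f_i\|_\cF\le C(\sep_\zeta(x_i)+\varepsilon),\qquad f_i(\zeta)=x_i-x\quad\text{for $\mathcal U$-almost all }i .
\end{equation}

For $(\zeta,\lambda)\in\Omega$, let $R$ be an inverse of $T-\lambda$ modulo compact operators on $X_{\log|\zeta|}$. Define
\[
\beta(\zeta,\lambda)=\sup\{\sep_\zeta(Rf_i(\zeta)):\ \|f_i\|_\cF\le1\}.
\]
This does not depend on the choice of $R$, so locally we may take the family $R(\lambda)$ of Lemma \ref{Lloc}. By Lemma \ref{Lpsh}, the functions $\|R(\lambda)(f_i(\zeta)-f_j(\zeta))\|_\zeta$ are plurisubharmonic, and locally they are uniformly bounded and uniformly Lipschitz. These properties pass to ultrafilter limits and to suprema. Hence $\beta$ is continuous and plurisubharmonic on $\Omega$.

Suppose that points $(\zeta_k,\lambda_k)\in\Omega$ converge to $(\zeta_*,\lambda_*)$, where $s_*=\log|\zeta_*|\in(a,b)$, and that the numbers $\beta(\zeta_k,\lambda_k)$ are bounded. We claim that $T-\lambda_*$ is Fredholm on $X_{s_*}$. Let $R_k$ be the operator $R$ at $(\zeta_k,\lambda_k)$. By \eqref{lift},
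\begin{equation}\label{Rk}
\sep_{\zeta_k}(R_ky_i)\le C\sep_{\zeta_k}(y_i)
\end{equation}
for all bounded sequences. Here and below, constants do not depend on $k$.

Let $(x_i)$ be a bounded sequence in $X_{s_*}$ such that $(T-\lambda_*)x_i$ converges. Choose a bounded sequence $(f_i)$ in $\cF$ with $f_i(\zeta_*)=x_i$. By \eqref{Rk},
\[
\sep_{\zeta_k}(f_i(\zeta_k))\le C\sep_{\zeta_k}\big((T-\lambda_k)f_i(\zeta_k)\big).
\]
Letting $k\to\infty$ and using Lemma \ref{Lpsh}\,b), we get
\[
\sep(x_i)\le C\sep((T-\lambda_*)x_i)=0 .
\]
So $(x_i)$ has a convergent subsequence. It follows that $T-\lambda_*$ has a finite dimensional kernel and a closed range $Z$.

Suppose that $Z$ has infinite codimension. Choose unit vectors $y_i$ with $\operatorname{dist}(y_i-y_j,Z)\ge1/2$ for $i\ne j$, and a bounded sequence $(g_i)$ in $\cF$ with $g_i(\zeta_*)=y_i$. Fix $k$. By \eqref{Rk} and \eqref{lift}, there are a vector $x$ and functions $f_i$ with $\|f_i\|_\cF\le C$ such that $f_i(\zeta_k)=R_kg_i(\zeta_k)-x$ for $\mathcal U$-almost all $i$. Then
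\[
\sep_{\zeta_k}\big((T-\lambda_k)f_i(\zeta_k)-g_i(\zeta_k)\big)=0 .
\]
Lemma \ref{Lpsh}\,b) now gives
\[
\tfrac12\le\sep_{\zeta_*}\big((T-\lambda_*)f_i(\zeta_*)-y_i\big)\le C\big(|\zeta_k-\zeta_*|+|\lambda_k-\lambda_*|\big),
\]
which is false for large $k$. The claim is proved.

Thus $\beta$ tends to infinity at every boundary point of $\Omega$ over the open annulus. With $s=\log|\zeta|$, the function $\beta+|\lambda|^2+(s-a)^{-1}+(b-s)^{-1}$ is a plurisubharmonic exhaustion of $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{T1} (sufficiency)}

Let $\Phi$ be admissible. Put $\Omega=\Phi^\sharp$ and $K=(D\times\C)\setminus\Omega$. The set $K$ is bounded and has points over every $\zeta\in D$. In this section $a=(a_1,a_2)$ is a point of $\C^2$, and $b\cdot c=b_1c_1+b_2c_2$.

We shall place $T$ in a commutative algebra of operators on a couple. The algebra will contain solutions of B\'ezout equations that exclude the points of $\Omega$ from the spectrum. The idea is close to S{\l}odkowski's construction of uniform algebras in \cite{Sl1}, and Lemma \ref{Lsec} is in the spirit of Wolff's proof of the corona theorem.

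\subsection{A maximum principle}

The first lemma is well known; see \cite{Sl1}.

\begin{lemma}\label{Lmax}
The restriction to $K$ of a smooth strictly plurisubharmonic function, defined near a point $a^0\in K$, cannot have a local maximum at $a^0$.
\end{lemma}

\begin{proof}
Otherwise the Levi polynomial $P$ of the function, normalized by $P(a^0)=0$, satisfies $\operatorname{Re}P\le-c|a-a^0|^2$ on $K$ near $a^0$. After a small perturbation, $P$ is not constant. For small $\delta>0$, the curves $P=\delta$ in a fixed small ball about $a^0$ lie in $\Omega$. Their boundaries stay in a compact subset of $\Omega$, while they contain points tending to $a^0$. This contradicts the maximum principle for the plurisubharmonic function $-\log\operatorname{dist}(\cdot,\partial\Omega)$.
\end{proof}

For $x\in\Omega$ and $a\ne x$, put $b=x-a$ and $b^\perp=(-b_2,b_1)$. The solutions of $b\cdot\varphi=1$ are the vectors $\varphi=\bar b/|b|^2+tb^\perp$, $t\in\C$. Let $E_x(a)$ be the set of solutions with $|t|\le M_xe^{|a|^2}$.

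\begin{lemma}\label{Lsec}
The constant $M_x\ge1$ can be chosen with the following property. For all $a^0\in K$ and $\varphi^0\in E_x(a^0)$ there is a holomorphic map $\varphi$, defined near $a^0$, with $\varphi(a^0)=\varphi^0$ and $\varphi(a)\in E_x(a)$.
\end{lemma}

\begin{proof}
Put $u=a-a^0$ and $b^0=x-a^0$. Let $t_0$ be the parameter of $\varphi^0$. For any holomorphic function $h$ near $a^0$,
\[
\varphi(a)=\frac{\overline{b^0}}{b\cdot\overline{b^0}}+h(a)\,b^\perp
\]
is a holomorphic solution. Its parameter is $t=\sigma+h$, where $\sigma$ is smooth and $\sigma(a^0)=0$. The derivatives of $\sigma$ of order at most two near $a^0$ are bounded independently of $a^0$, because $K$ is bounded and $\operatorname{dist}(x,K)>0$. If $|t_0|<M_xe^{|a^0|^2}$, take $h=t_0$.

Otherwise $|t_0|\ge M_x$. Let $\sigma_1$ be the differential of $\sigma$ at $a^0$, and let $l$ be the complex linear form with $\operatorname{Re}l=\operatorname{Re}(\sigma_1/t_0)$. Take
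\[
h=t_0\big(\exp(2\overline{a^0}\cdot u)-l(u)\big).
\]
Then
\[
t/t_0=\exp(2\overline{a^0}\cdot u)+iy+O(|u|^2/|t_0|),
\]
where $y$ is real and $y=O(|u|/|t_0|)$. All implied constants depend only on $x$ and $K$. Since $|\exp(2\overline{a^0}\cdot u)|=e^{|a|^2-|a^0|^2-|u|^2}$, we obtain
\[
|t|e^{-|a|^2}=|t_0|e^{-|a^0|^2}\,e^{-|u|^2}\big(1+O(|u|^2/|t_0|)\big).
\]
If $M_x$ is large enough, this is at most $M_x$ for small $u$.
\end{proof}

Let $\mathcal K$ be the set of all families $(a,(\varphi^x)_{x\in\Omega})$ with $a\in K$ and $\varphi^x\in E_x(a)$. Let $\mathcal P$ be the algebra of functions on $\mathcal K$ generated by $a_1^{\pm1}$, $a_2$ and all $\varphi^x_1,\varphi^x_2$. These functions are bounded, and
\begin{equation}\label{bez}
(x_1-a_1)\varphi^x_1+(x_2-a_2)\varphi^x_2=1,\qquad x\in\Omega .
\end{equation}
For $j=0,1$, let $\|p\|_j$ be the upper limit of $|p|$ on $\mathcal K$ as $|a_1|\to e^j$. These are submultiplicative seminorms, and $\|a_1^kp\|_j=e^{jk}\|p\|_j$ for $k\in\Z$. We claim that
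\begin{equation}\label{maxp}
\sup_{\mathcal K}|p|\le\max\{\|p\|_0,\|p\|_1\},\qquad p\in\mathcal P .
\end{equation}
Indeed, $p$ depends on a finite tuple $w=(a,\varphi^{x^1},\dots,\varphi^{x^m})$. The projection of $\mathcal K$ to these coordinates is bounded, and its part over any compact subset of $D$ is compact. If \eqref{maxp} failed, then $|p|^2+\varepsilon|w|^2$ would attain its maximum on this projection for small $\varepsilon>0$. Compose this function with the holomorphic sections from Lemma \ref{Lsec} through a maximum point. The result is a strictly plurisubharmonic function of $a$ with a local maximum on $K$, contrary to Lemma \ref{Lmax}.

\subsection{The couple and the operator}

Let $X_j$ be the Banach space of linear functionals on $\mathcal P$ that are bounded with respect to $\|\cdot\|_j$. Both spaces lie in the algebraic dual of $\mathcal P$ with the topology of pointwise convergence, so they form a Banach couple. For $p\in\mathcal P$ define $(T_p\ell)(p')=\ell(pp')$. These operators commute, and $T_p$ has norm at most $\|p\|_j$ on $X_j$. Put $T=T_{a_2}$.

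Let $\mathcal B$ be the closure of $\{T_p:p\in\mathcal P\}$ in $\cL([X_0,X_1]_s)$, and let $\chi$ be a character of $\mathcal B$. By interpolation, $\|T_{a_1}^{\pm1}\|\le e^{\pm s}$, so $|\chi(T_{a_1})|=e^s$. The point $x=(\chi(T_{a_1}),\chi(T))$ is not in $\Omega$, for otherwise \eqref{bez} would give $0=1$. Thus $(s,\chi(T))\notin\Phi$. Consequently $T-\lambda$ is invertible on $[X_0,X_1]_s$ whenever $(s,\lambda)\in\Phi$. By Corollary \ref{C1} it is then invertible on $(X_0,X_1)_{s,q}$ too.

Now let $(s,\lambda)\notin\Phi$. For each $\zeta$ with $|\zeta|=e^s$, let $\ell_\zeta$ be the evaluation at a point of $\mathcal K$ over $(\zeta,\lambda)$. Applying \eqref{maxp} to $a_1^kp$ gives
\[
|\ell_\zeta(p)|\le e^{-sk}\max\{\|p\|_0,e^k\|p\|_1\},\qquad k\in\Z .
\]
By the Hahn--Banach theorem, the $K$-functional of $\ell_\zeta$ at $e^{-k}$ is at most $e^{-sk}$. Hence $\ell_\zeta\in(X_0,X_1)_{s,\infty}$. The functionals $\ell_\zeta$ lie in the kernel of $T-\lambda$. They are linearly independent, because $T_{a_1}\ell_\zeta=\zeta\ell_\zeta$.

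In particular $X_0\cap X_1$ is infinite dimensional, since otherwise it would coincide with $(X_0,X_1)_{s,\infty}$. By Corollary \ref{C1}, the point $(s,\lambda)$ belongs neither to $\Phi^r(T)$ nor to $\Phi^c(T)$. This proves Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2} (sufficiency)}

Let $(\Phi,n,d)$ be admissible, put $\Omega=\Phi^\sharp$, and let $K(\zeta)=\{\lambda:(\zeta,\lambda)\notin\Omega\}$.

\subsection{Transfer functions}

We use the following result of S{\l}odkowski \cite[Theorem IV]{Sl1}.

\begin{thmB}
Let $G\subset\C$ be a bounded domain. Suppose that a bounded, relatively closed subset of $G\times\C$ has nonempty fibres $K(\zeta)$ and a pseudoconvex complement in $G\times\C$. Then there are a separable Hilbert space $H$ and a holomorphic function $A_0\colon G\to\cL(H)$ with $\sigma(A_0(\zeta))=K(\zeta)$ for all $\zeta\in G$.
\end{thmB}

Apply it with $G=D$, and put $R_0(\zeta,\lambda)=(\lambda-A_0(\zeta))^{-1}$. This function is holomorphic on $\widehat\Phi$ and vanishes at $\lambda=\infty$. Write $r_{u,v}=\langle R_0u,v\rangle$ for $u,v\in H$.

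\begin{lemma}\label{Lstein}
The manifold $\widehat\Phi$ is Stein.
\end{lemma}

\begin{proof}
The functions $\zeta$ and $r_{u,v}$ separate points and provide local coordinates. The holomorphic hull of a compact set lies in a set of the form $\{\|R_0\|\le C,\ a\le\log|\zeta|\le b\}$, and such a set is compact.
\end{proof}

The next proposition is a version with a parameter of the classical realization of operator functions as transfer functions; compare \cite{BGK}.

\begin{proposition}\label{Ptr}
Let $E=\ell^2$, and let $F\colon\widehat\Phi\to\cL(E)$ be holomorphic and zero at $\lambda=\infty$. There are a separable Hilbert space $\cH$ and operators $A(\zeta)\colon\cH\to\cH$, $B(\zeta)\colon E\to\cH$, $C(\zeta)\colon\cH\to E$, holomorphic on $D$, such that $\sigma(A(\zeta))=K(\zeta)$ and
\[
F(\zeta,\lambda)=C(\zeta)(\lambda-A(\zeta))^{-1}B(\zeta)\quad\text{on }\Omega .
\]
\end{proposition}

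\begin{proof}
\emph{Step 1: expansion of scalar functions.} Consider formal monomials
\[
m=\zeta^k\lambda^lr_1\cdots r_j,\qquad k\in\Z,\quad l,j\ge0,
\]
where $r_i=r_{u_i,v_i}$ with unit vectors $u_i,v_i$. For integers $N\ge3$ put
\[
w_N(m)=N^{l+j}\max\{e^{k/N},e^{k(1-1/N)}\}.
\]
These weights are submultiplicative and increase with $N$. Let $\mathcal E$ be the commutative Fr\'echet algebra of formal series $\sum c_mm$ such that $\sum|c_m|w_N(m)<\infty$ for all $N$. Summing a series defines a continuous homomorphism $\pi\colon\mathcal E\to\cO(\Omega)$. We show that $\pi$ is onto.

Put $\mathcal A=\mathcal E/\ker\pi$, and regard it as an algebra of functions on $\Omega$. It is the projective limit of its completions $\mathcal A_N$ in the quotient seminorms. Let $\chi$ be a character of $\mathcal A_N$, and put $\zeta_0=\chi(\zeta)$, $\lambda_0=\chi(\lambda)$. Then $\zeta_0\in D$. The form $(u,v)\mapsto\chi(r_{u,v})$ is sesquilinear and bounded, so it equals $\langle R'u,v\rangle$ for some $R'\in\cL(H)$. Write $A_0(\zeta)=\sum_kA_{0,k}\zeta^k$. The identity
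\[
\lambda r_{u,v}-\sum_k\zeta^kr_{A_{0,k}u,v}=\langle u,v\rangle
\]
holds in $\mathcal A$, and the series converges there. Applying $\chi$ gives $R'(\lambda_0-A_0(\zeta_0))=I$. In the same way $(\lambda_0-A_0(\zeta_0))R'=I$. Hence $(\zeta_0,\lambda_0)\in\Omega$.

So the joint spectrum of $(\zeta,\lambda)$ in $\mathcal A_N$ is a compact subset of $\Omega$. For $f\in\cO(\Omega)$, the holomorphic functional calculus defines an element $f(\zeta,\lambda)$ of each $\mathcal A_N$. The calculus commutes with homomorphisms \cite[Ch.~I, \S4]{Bo}, so these elements define an element of $\mathcal A$. Evaluation at a point of $\Omega$ is a character of $\mathcal A_N$ for large $N$. This element is therefore the function $f$, and $\pi$ is onto.

\emph{Step 2: expansion of $F$.} The space $\cO(\Omega)$ is nuclear. By Grothendieck's description of projective tensor products \cite[Ch.~44, 45, 50]{Tr}, we have $F=\sum c_\nu f_\nu Y_\nu$ with $\sum|c_\nu|<\infty$, $f_\nu\to0$ in $\cO(\Omega)$ and $Y_\nu\to0$ in $\cL(E)$. By the open mapping theorem, $(f_\nu)$ lifts to a null sequence in $\mathcal E$. Hence there is a countable expansion
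\[
F=\sum_mm\,Y_m,\qquad\sum_m\|Y_m\|w_N(m)<\infty\quad\text{for all }N,
\]
in which we keep only nonzero $Y_m$.

Let $j(m)$ be the number of factors $r_i$ in $m$, and put
\[
\alpha_{N,j}=\sum_{j(m)=j}\|Y_m\|w_N(m).
\]
Since $(2N)^{j(m)}w_N(m)\le w_{2N^2}(m)$, there are integers $j_3<j_4<\cdots$ such that $\alpha_{N,j}N^j\le2^{-j}$ for $j\ge j_N$. Put $\varepsilon_j=1/N$ for $j_N\le j<j_{N+1}$, and $\varepsilon_j=1$ for $j<j_3$. Then $\varepsilon_j\to0$, and the numbers
\[
\gamma_N(m)=\|Y_m\|\,w_N(m)\,\varepsilon_{j(m)}^{-j(m)}
\]
have a finite sum $\Gamma_N$ for each $N$. Define $t_m>0$ by $t_m^2=\sum_N2^{-N}\gamma_N(m)/\Gamma_N$. Then
\begin{equation}\label{tm}
\sum_mt_m^2<\infty,\qquad\sum_m\gamma_N(m)^2/t_m^2<\infty\quad\text{for all }N .
\end{equation}

\emph{Step 3: realization.} Let $m$ be a monomial with $j=j(m)\ge1$. Let $A_m(\zeta)$ be the operator on $H^j$ with diagonal entries $A_0(\zeta)$, with the entry $\varepsilon_j\langle\cdot,v_i\rangle u_{i+1}$ in position $(i+1,i)$, and with zeros elsewhere. Put $b_m=(u_1,0,\dots,0)$ and $c_m(h_1,\dots,h_j)=\langle h_j,v_j\rangle$. On $\Omega$ we have
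\[
c_m(\lambda-A_m)^{-1}b_m=\varepsilon_j^{j-1}r_1\cdots r_j,\qquad
\|(\lambda-A_m)^{-1}\|\le\sum_{i=0}^{j-1}\varepsilon_j^i\|R_0\|^{i+1}.
\]
Since $\varepsilon_j\to0$, the last expression is locally bounded on $\Omega$, uniformly in $m$. Also $\|A_m\|\le\|A_0\|+1$. Moreover,
\begin{equation}\label{pol}
m-\varepsilon_j^{1-j}\zeta^kc_mA_m^l(\lambda-A_m)^{-1}b_m\quad\text{is a polynomial in }\lambda .
\end{equation}

Let $\cH=H\oplus\bigoplus_m(H^{j(m)}\otimes E)$ and $A=A_0\oplus\bigoplus_m(A_m\otimes I)$, where the sums run over $j(m)\ge1$. The function $A$ is holomorphic, and $\sigma(A(\zeta))=K(\zeta)$. Let $B$ be the column with entries $t_mb_m\otimes I$, and let $C(\zeta)$ be the row with entries
\[
t_m^{-1}\varepsilon_j^{1-j}\zeta^kc_mA_m(\zeta)^l\otimes Y_m .
\]
The entries corresponding to the first summand $H$ are zero. On a compact subset of $D$, the norm of the displayed entry is at most $\gamma_N(m)/t_m$ for a suitable $N$. By \eqref{tm}, $B$ is bounded and $C$ is holomorphic.

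By \eqref{pol}, the function $F-C(\lambda-A)^{-1}B$ is a locally uniform limit on $\Omega$ of functions that are polynomials in $\lambda$. For fixed $\zeta$, the convergence on large circles shows that it extends to an entire function of $\lambda$. It tends to zero at infinity, so it vanishes.
\end{proof}

\subsection{An operator function with given nullity and deficiency}

\begin{lemma}\label{LM}
There is a holomorphic function $M\colon\widehat\Phi\to\cL(E)$ that is locally independent of $\zeta$, equals $I$ at $\lambda=\infty$, and has nullity $n(\log|\zeta|,\lambda)$ and deficiency $d(\log|\zeta|,\lambda)$ at each $(\zeta,\lambda)\in\Omega$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of maximal segments $J\times\{\lambda\}$ contained in $\Phi\cup((0,1)\times\{\infty\})$. The map $\lambda$ provides local charts on $\Sigma$. The segment at infinity is a single point of $\Sigma$, which we denote by $\infty$.

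Two distinct segments give disjoint closed submanifolds of the Stein manifold $\widehat\Phi$. By Cartan's theorem B, some holomorphic function equals $0$ on one and $1$ on the other. Its average over the rotations of $\zeta$ is locally independent of $\zeta$, so it descends to $\Sigma$. Thus holomorphic functions separate the points of $\Sigma$. It follows that $\Sigma$ is a Hausdorff Riemann surface without compact components.

By (A3), $n$ and $d$ are functions on $\Sigma$; we put $n(\infty)=d(\infty)=0$. They have the form $n=n_0+\mu$ and $d=d_0+\mu$. Here $n_0,d_0\ge0$ are constant on components, and $\mu\ge0$ is supported by a closed discrete set. On the component containing $\infty$ we have $n_0=d_0=0$. Choose a function $V\colon\Sigma\to\cL(\ell^2)$, constant on components, with nullity $n_0$ and deficiency $d_0$, and with $V(\infty)=I$.

List the points $\rho_1,\rho_2,\dots$ of the support of $\mu$, repeating each point $\rho$ exactly $\mu(\rho)$ times. We use the Weierstrass factors on an open Riemann surface \cite[\S\S25--26]{Fo}. If $L$ is a holomorphically convex compact set and $\rho\notin L$, there is a holomorphic function whose only zero is $\rho$ and which is as close to $1$ on $L$ as we wish. Exhausting $\Sigma$ by such sets, we obtain $h_k\in\cO(\Sigma)$ that vanish only at $\rho_k$ and tend to $1$ locally uniformly. Dividing by $h_k(\infty)$, we may assume $h_k(\infty)=1$. If the list is finite, put $h_k=1$ for the remaining $k$.

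The operator $\diag(h_k(\rho))$ is a compact perturbation of the identity, with nullity and deficiency $\mu(\rho)$. Take $M=V\oplus\diag(h_k)$ on $\ell^2\oplus\ell^2\cong E$.
\end{proof}

\subsection{Construction of the operator}\label{conv}

For a Banach space $Z$, let $\ell^p_s(Z)$ be the space of sequences $(x_k)_{k\in\Z}$ with $(e^{sk}\|x_k\|)\in\ell^p$. An operator function $A(\zeta)=\sum A_j\zeta^j$, holomorphic near the circle $|\zeta|=e^s$, defines a bounded convolution operator
\[
(\mathbf Ax)_k=\sum_jA_jx_{k-j}.
\]
Products of functions correspond to products of operators. Hence $\lambda-\mathbf A$ is invertible on $\ell^p_s(Z)$ if $\lambda-A(\zeta)$ is invertible for all $|\zeta|=e^s$.

For $v\in Z$, let $x^N$ be the sequence equal to $e^{-sk}v$ for $0\le k<N$ and to $0$ otherwise. Since $\sum|j|e^{sj}\|A_j\|<\infty$,
\begin{equation}\label{weyl}
\|x^N\|=N^{1/p}\|v\|,\qquad\|(\lambda-\mathbf A)x^N\|=N^{1/p}\|(\lambda-A(e^s))v\|+O(1)
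\end{equation}
as $N\to\infty$. Let $Z$ be reflexive and $1<p<\infty$. The translates of $x^N$, rescaled to have the same norm, tend weakly to zero and satisfy the same estimates. A Fredholm operator is uniformly bounded below, in the limit, on normalized weakly null sequences. So $\lambda-\mathbf A$ is not Fredholm if $\lambda-A(e^s)$ is not bounded below. Applying this also to the adjoint, we see that $\lambda-\mathbf A$ is not Fredholm whenever $\lambda-A(e^s)$ is not invertible.

Now apply Proposition \ref{Ptr} to $F=I-M$, with $M$ from Lemma \ref{LM}. Let $A_j,B_j,C_j$ be the Laurent coefficients of $A,B,C$. On the Hilbert scale $X_s=\ell^2_s(\cH)$ we have the operator $\mathbf A$ and the bounded maps
\[
\mathbf B\colon E\to X_s,\quad\mathbf By=(B_ky)_k,\qquad\qquad
\mathbf C\colon X_s\to E,\quad\mathbf Cx=\sum_kC_{-k}x_k .
\]
For $(s,\lambda)\in\Phi$, the operator $\mathbf C(\lambda-\mathbf A)^{-1}\mathbf B$ is the mean of $F(\cdot,\lambda)$ over the circle $|\zeta|=e^s$. It therefore equals $I-M(e^s,\lambda)$. Operators $I-S_1S_2$ and $I-S_2S_1$ always have the same nullity and deficiency. Hence $\lambda-\mathbf A-\mathbf B\mathbf C$ has the nullity and deficiency of $M(e^s,\lambda)$. Put
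\[
T=(\mathbf A+\mathbf B\mathbf C)\oplus\mathbf A .
\]
For the second summand, $\lambda-\mathbf A$ is invertible at the points of $\Phi$ and is not Fredholm elsewhere. So the picture of $T$ is $(\Phi,n,d)$. By (A1) and (A3), $T$ has bounded spectra. This proves that d) implies b).

To obtain c), put $p=1/s$ and $X_s=\ell^p_s(L^p([0,1];\cH))$. Let $A(\zeta)$ act pointwise, let $\mathbf B$ take values in constant functions, and let $\mathbf C$ first integrate over $[0,1]$. The computation is unchanged. The space $X_s$ is the $\cH$-valued $L^p$ space of the measure $e^k\,dt$ on $\Z\times[0,1]$. We thus obtain the required operator on the scale $\mathcal Y=(L^p(0,\infty;\ell^2))$.

It remains to note that $\mathcal Y$ is isomorphic to $\mathcal X=(L^p(0,\infty))$ by one map for all $1<p<\infty$. Each of these scales is isomorphic to its square. Each is also isomorphic to a complemented subscale of the other; for $\mathcal Y$, use Khintchine's inequality and the Rademacher projection. None of these maps depends on $p$. Pe{\l}czy\'nski's decomposition argument now gives $\mathcal X\cong\mathcal X\oplus\mathcal Y\cong\mathcal Y$. Theorem \ref{T2} is proved. \qed

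\section{Proof of Theorem \ref{T3}}

\subsection{The Runge property}

Let $\Phi^c=\Phi^c(T)$ and $\Phi^r=\Phi^r(T)$. Both sets are admissible by Theorem \ref{T2}. Let $L\subset\widehat{\Phi^c}$ be compact, and let $x_0=(\zeta_0,\lambda_0)$ belong to its holomorphic hull in $\widehat{\Phi^r}$. We may assume $\lambda_0\ne\infty$. We must show that $T-\lambda_0$ is Fredholm on $X_{s_0}$, where $s_0=\log|\zeta_0|$.

Let $\varrho$ be a smooth strictly plurisubharmonic exhaustion of $\widehat{\Phi^r}$. Choose a sublevel set $O=\{\varrho<c\}$ that contains $L$ and $x_0$. It is Stein and has the Runge approximation property in $\widehat{\Phi^r}$. On a Stein manifold, holomorphic and plurisubharmonic hulls agree \cite[\S5.2]{Ho}. Hence
\begin{equation}\label{hull}
u(x_0)\le\max_Lu\quad\text{for every continuous plurisubharmonic $u$ on $O$.}
\end{equation}
Choose $a<b$ so that $\overline O$ lies over $e^a<|\zeta|<e^b$, and use the notation of Section \ref{norms}.

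Apply Lemma \ref{Lloc} to the scale $Y_s=X_{s,1}$ at the finite points of $\overline O$. Near $\lambda=\infty$, use $R(\lambda)=(T-\lambda)^{-1}$ and $N_1=N_2=0$. We obtain a finite open cover $(O_k)$ of $\overline O$ and operators $R_k(\lambda)$, $N_{1,k}(\lambda)$, $N_{2,k}(\lambda)$. Each of them is defined in a neighbourhood of the compact set $\overline{O_k}$. By \eqref{par}, on overlaps,
\begin{equation}\label{diff}
R_k-R_l=R_kN_{2,l}-N_{1,k}R_l .
\end{equation}
For $s_1<s<s_2$ close to $s$, the right-hand side maps $Y_{s_1}+Y_{s_2}$ into $Y_{s_1}\cap Y_{s_2}$. It is therefore bounded on $X_s$, locally uniformly in $(s,\lambda)$. Near a point of $L$, the same argument compares $R_k$ with the operator $R$ that Lemma \ref{Lloc} provides for the scale $(X_s)$. So $R_k$ is uniformly bounded on $X_s$ at the points of $L\cap O_k$.

Let $f$ be a Laurent polynomial with coefficients in $X_a\cap X_b$, and put
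\[
u_k(\zeta,\lambda)=\|R_k(\lambda)f(\zeta)\|_\zeta .
\]
The function $R_k(\lambda)f(\zeta)$ is holomorphic with values in a space $Y_{s_1}\cap Y_{s_2}\subset X_{s_1}\cap X_{s_2}$. By Lemma \ref{Lpsh}\,a), $u_k$ is continuous and plurisubharmonic on $O_k$. By the preceding paragraph there is $\delta>0$ such that, whenever $\|f\|_\cF\le\delta$,
\[
|u_k-u_l|\le1\quad\text{on }O_k\cap O_l,\qquad u_k\le1\quad\text{on }L\cap O_k .
\]

We glue these functions by the usual maximum construction. Choose smooth functions $0\le\chi_k\le1$, compactly supported in $O_k$, with $\max_k\chi_k=1$ on $\overline O$. Choose $\kappa>0$ so that all the functions $2\chi_k+\kappa\varrho$ are plurisubharmonic. Put
\[
u(x)=\max\{u_k(x)+2\chi_k(x):\ x\in O_k\}+\kappa\varrho(x),\qquad x\in O .
\]
Near a boundary point of $O_k$ we have $\chi_k=0$ and $\chi_l>1/2$ for some $l$, so the $k$th term does not contribute to the maximum there. Thus $u$ is continuous and plurisubharmonic.

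Fix $k$ with $x_0\in O_k$. By \eqref{hull}, $u_k(x_0)$ is bounded by a constant independent of $f$. By homogeneity,
\[
\|R_k(\lambda_0)f(\zeta_0)\|_{\zeta_0}\le C\|f\|_\cF .
\]
The operator $R_k(\lambda_0)$ is continuous on $X_{s_0,\infty}\supset X_{s_0}$, so this estimate extends to all $f\in\cF$. Hence $R_k(\lambda_0)$ is bounded on $X_{s_0}$. By \eqref{par}, $T-\lambda_0$ is Fredholm on $X_{s_0}$. This proves a).

\subsection{Approximation of Runge pairs}

Let $(\Phi,n,d)$, $\Psi$ and $L$ be as in b). Let $L_0\subset\widehat\Psi$ be the holomorphic hull of $L^\sharp$ in $\widehat\Phi$. Extend it to an exhaustion $L_0,L_1,\dots$ of $\widehat\Phi$ by holomorphically convex compact sets, each contained in the interior of the next.

Let $x\in\Phi^\sharp\setminus L_\nu$. There is $g\in\cO(\widehat\Phi)$ with $|g(x)|>1>\max_{L_\nu}|g|$, and there is a function $r_{u,v}$ that does not vanish at $x$. For large $m$, the function $f=r_{u,v}g^m$ vanishes at $\lambda=\infty$, satisfies $|f|\le1/2$ on $L_\nu$, and has $|f(x)|>1$.

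Use this with $L_0$ on the compact set $L_1\setminus\widehat\Psi$. For $\nu\ge1$, use it with $L_{\nu-1}$ on the compact set $(L_{\nu+1}\setminus\operatorname{int}L_\nu)\setminus\widehat\Psi$. Finitely many functions suffice each time. We obtain a locally bounded sequence $(f_j)$ in $\cO(\widehat\Phi)$, vanishing at $\lambda=\infty$, such that
\[
\sup_j|f_j|\le\tfrac12\quad\text{on }L^\sharp,\qquad\sup_j|f_j|>1\quad\text{on }\Phi^\sharp\setminus\Psi^\sharp .
\]
By Proposition \ref{Ptr}, $F=\diag(f_j)$ has the form $C(\lambda-A)^{-1}B$ on a Hilbert space $\cH$.

Let $W_0=\ell^2(\{0,1,\dots\})$, and let $V_0\subset W_0$ be the Hilbert space with norm $\big(\sum_i|i!\,y_i|^2\big)^{1/2}$. The backward shift $\omega$ has norm $1$ on $W_0$, and $\|\omega^m\|=1/m!$ on $V_0$. Put $V=\cH\otimes V_0$, $W=\cH\otimes W_0$ and
\[
A'(\zeta)=A(\zeta)\otimes I+B(\zeta)C(\zeta)\otimes\omega .
\]
For $(\zeta,\lambda)\in\Phi^\sharp$, the operator $\lambda-A'(\zeta)$ is invertible, or injective, exactly when $I-F(\zeta,\lambda)\otimes\omega$ is. This has three consequences.
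\begin{itemize}
\item[(i)] On $V$, the operator $\lambda-A'(\zeta)$ is invertible throughout $\Phi^\sharp$, because $F\otimes\omega$ is quasinilpotent.
\item[(ii)] Near $L^\sharp$ we have $\|F\|<1$, so this inverse is also bounded on $W$.
\item[(iii)] If $|f_j(\zeta,\lambda)|>1$, then $F\otimes\omega$ fixes the vector $e_j\otimes(f_j(\zeta,\lambda)^{-i})_{i\ge0}$ of $E\otimes W_0$. So $\lambda-A'(\zeta)$ has a nonzero kernel in $W$.
\end{itemize}

Consider the reflexive spaces
\[
X_s=\ell^4_s(V)\cap\ell^2_s(W).
\]
Finitely supported sequences are dense in them, and unimodular diagonal multipliers act isometrically. The usual argument, with the functions $z\mapsto(e^{(s-z)k}x_k)_k$ and the maximum principle, shows that $(X_s)$ is a scale. Since $\ell^1_s(V)\subset X_s\subset\ell^\infty_s(V)$, the associated real scale is $\ell^q_s(V)$; see \cite[Theorem 5.6.1]{BL}.

Let $\mathbf A'$ be the convolution operator defined by $A'$. By (i), $\lambda-\mathbf A'$ is invertible on $X_{s,q}$ for all $(s,\lambda)\in\Phi$. By (ii), it is invertible on $X_s$ for $(s,\lambda)\in L$.

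Now let $(s,\lambda)\in\Phi\setminus\Psi$ and $\varepsilon>0$. By (iii) and the density of $V$ in $W$, there is $v\in V$ with $\|v\|_W=1$ and $\|(\lambda-A'(e^s))v\|_W<\varepsilon$. Apply \eqref{weyl} in both $\ell^4_s(V)$ and $\ell^2_s(W)$. The norms in $\ell^4_s(V)$ are $O(N^{1/4})$. Hence, for large $N$,
\[
\|(\lambda-\mathbf A')x^N\|_{X_s}\le2\varepsilon\|x^N\|_{X_s}.
\]
As in Section \ref{conv}, it follows that $\lambda-\mathbf A'$ is not Fredholm on $X_s$.

Finally, let $T_0$ be the operator with picture $(\Phi,n,d)$ constructed in Section \ref{conv} on a Hilbert scale. That scale coincides with its associated real scale for $q=2$. The operator $T=T_0\oplus\mathbf A'$ has all the required properties. \qed

\section{Concluding remarks and applications}

\subsection{Spectra on $L^p$}

\begin{corollary}
Let $(K_p)_{1<p<\infty}$ be a uniformly bounded family of nonempty compact subsets of $\C$. The following are equivalent.
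\begin{itemize}
\item[{\rm a)}] Some operator, bounded on $L^p(0,\infty)$ for all $1<p<\infty$, has spectrum $K_p$ on $L^p$.
\item[{\rm b)}] Some such operator has essential spectrum $K_p$ on $L^p$.
\item[{\rm c)}] The set $\{(\zeta,\lambda)\in D\times\C:\lambda\notin K_{1/\log|\zeta|}\}$ is open and pseudoconvex.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{T2} with $n=d=0$ shows that c) implies a) and b). Corollary \ref{C1} and Proposition \ref{Ppsc} show that b) implies c). That a) implies c) is the theorem of Ransford and S{\l}odkowski. It also follows from our results: by Lemma \ref{Lloc}, the resolvent set is obtained from $\Phi(T)^\sharp$ by deleting some components and a closed analytic hypersurface.
\end{proof}

\subsection{Critical exponents}

A Hartogs domain $\{\lambda\in U,\ u(\lambda)<\log|\zeta|<v(\lambda)\}$ over a planar domain $U$ is pseudoconvex exactly when $u$ and $-v$ are subharmonic. Theorem \ref{T2} therefore describes the dependence of critical exponents on the spectral parameter.

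\begin{corollary}
If a component of the Fredholm domain of an operator on a scale has the form
\[
\{(s,\lambda):\ \lambda\in U,\ u(\lambda)<s<v(\lambda)\},
\]
then $u$ and $-v$ are subharmonic. Conversely, let $U$ be an open subset of the unit disc, and let $0\le u<v\le1$ with $u$ and $-v$ subharmonic on $U$. Then there is an operator $T$ on the $L^p$-scale such that, for $|\lambda|<1$, the operator $T-\lambda$ is Fredholm on $L^p$ exactly when $\lambda\in U$ and $u(\lambda)<1/p<v(\lambda)$.
\end{corollary}

For the converse, add the set $(0,1)\times\{|\lambda|>1\}$ to obtain an admissible domain.

By contrast, for one fixed value of $\lambda$ there are no restrictions beyond the local ones. For any open $G\subset(0,1)$, the set
\[
\big(G\times\{|\lambda|<1\}\big)\cup\big((0,1)\times\{|\lambda|>1\}\big)
\]
is admissible. So there is an operator that is Fredholm on $L^p$ exactly when $1/p\in G$, with arbitrarily prescribed nullity and deficiency on each component of $G$.

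\subsection{The real and the complex method}

\begin{corollary}
Let $T$ be an operator on a Banach couple.
\begin{itemize}
\item[{\rm a)}] For fixed $\lambda$, each component of $\{s:(s,\lambda)\in\Phi^r(T)\}$ contains at most one component of $\{s:(s,\lambda)\in\Phi^c(T)\}$.
\item[{\rm b)}] Each component of the essential spectrum of $T$ on $[X_0,X_1]_s$ meets the essential spectrum of $T$ on $(X_0,X_1)_{s,q}$.
\end{itemize}
\end{corollary}

\begin{proof}
For a), note that a closed annulus $\{e^{s_1}\le|\zeta|\le e^{s_2}\}\times\{\lambda\}$ contained in $\widehat{\Phi^r(T)}$ lies in the hull of its boundary, and apply Theorem \ref{T3}. If b) fails, the component has a bounded neighbourhood $G$ with $\{s\}\times\overline G\subset\Phi^r(T)$ and $\{s\}\times\partial G\subset\Phi^c(T)$. The hull of $\{e^s\}\times\partial G$ contains $\{e^s\}\times G$, which contradicts Theorem \ref{T3}.
\end{proof}

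Within these limits the two methods can be far apart. Let $\Gamma$ be any continuum containing $0$. By Runge's theorem, $(0,1)\times(\C\setminus\Gamma)$ is Runge in $(0,1)\times(\C\setminus\{0\})$. Theorem \ref{T3}\,b), restricted to a compact subinterval, gives an operator on a couple of reflexive spaces whose spectrum is $\{0\}$ on every real interpolation space, while its essential spectrum contains $\Gamma$ on every complex interpolation space.

\subsection{Remaining questions}

Two points are not settled here. First, we do not know whether every Runge pair is realized exactly in Theorem \ref{T3}\,b). Second, Theorem \ref{T2} realizes prescribed functions $n$ and $d$ on a scale, and hence on a couple over each compact subinterval of $(0,1)$. We have obtained a single couple for the whole interval only in the case $n=d=0$, in Theorem \ref{T1}.

\end{document}
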